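# Tan's similarity theorem under the summability condition: multicorns, Multibrot sets and external rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawahira proved that the tricorn and the Julia set are asymptotically similar, up to a real-linear map, at Misiurewicz parameters. We prove this at every parameter satisfying the summability condition, with no restriction on the recurrence of the critical point. The result holds for $\bar z^d+c$ and $z^d+c$ in all degrees and at all small scales, with an explicit linear map and an explicit error term. At every Collet–Eckmann parameter of $z^d+c$ we also prove $C^1$ similarity along external rays. This answers the Collet–Eckmann case of a question of Graczyk and Świątek. Finally, we answer Kawahira's question on Zalcman functions.

## 1. Introduction

Fix $d\ge2$. Let $z^*$ denote either $z$ (the *holomorphic case*) or $\bar z$ (the *antiholomorphic case*), and put
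$$f_c(z)=(z^*)^d+c .$$
Let $K_c$ be the filled Julia set, $J_c=\partial K_c$, and $\mathcal M=\{c: c\in K_c\}$. For $d=2$, $\mathcal M$ is the Mandelbrot set or the tricorn. The real differential $Df_c(z)$ is the similarity $u\mapsto (dz^{d-1}u)^*$, of norm $|Df_c(z)|=d|z|^{d-1}$.

For $v\in\mathcal M$ write
$$f=f_v,\quad J=J_v,\quad K=K_v,\quad v_n=f^n(v),\quad D_n=|Df^n(v)|.$$
The parameter $v$ is *summable* if $S:=\sum_{n\ge0}1/D_n<\infty$. It is *Collet–Eckmann* if $D_n$ grows exponentially. For summable $v$ define the real-linear map
$$L=\sum_{n\ge0}\big(Df^n(v)\big)^{-1}.$$
In the holomorphic case $L$ is multiplication by $T=\sum_{n\ge0} 1/(f^n)'(v)$.

For a closed set $X$ put $[X]_r=(X\cap \overline B(0,r))\cup\partial B(0,r)$, and let $d_H$ be the Hausdorff distance.

### Previous results

*Antiholomorphic case.* Kawahira [K] proved similarity of $\mathcal M$ and $J$, up to a real-linear map, at Misiurewicz parameters. These form a countable set. I know of no result for other parameters.

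*Holomorphic case.*

- Tan [T] proved similarity at Misiurewicz parameters.
- Rivera-Letelier [R1] extended it to semi-hyperbolic (non-recurrent) parameters, with factor $T$ and error $O(r^{1+1/d})$.
- Graczyk and Świątek [GŚ1, GŚ2] proved similarity with factor $T$ for almost every parameter with respect to harmonic measure. At those parameters they showed that $|T|$ is the limiting ratio of the lengths of corresponding external rays. They asked whether this formula holds for all Collet–Eckmann, or even all summable, parameters [GŚ2, §1.3].
- Ji and Xie [JX] proved similarity of measures along sequences of scales, in general families, under Collet–Eckmann and polynomial recurrence conditions.
- Levin [L1, L2] proved $T\ne0$ for summable parameters.

Rivera-Letelier's preprint [R0], on maps with "decay of geometry", also contains a holomorphic similarity theorem. It is not among the results of the published part [R2], and I have seen only the abstract of [R0]. The holomorphic case of Theorem A may therefore overlap with it.

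### Results

For $n\ge1$ put $\mu_n=\min_{0\le j<n}|v_j|$, and define
$$\omega_n(r)=\min\Big\{\frac1{D_n},\frac r{\mu_n^d}\Big\},\qquad \omega(r)=\sup_{n\ge1}\omega_n(r)^{1/d}+\sum_{n\ge1}\omega_n(r).$$
The function $\omega$ is nondecreasing, and $\omega(Rr)\le R\,\omega(r)$ for $R\ge1$. If $v$ is summable, then $\omega(r)\to0$ as $r\to0$, by dominated convergence.

**Theorem A.** *Let $v$ be summable, in either the holomorphic or the antiholomorphic case. Then $\det L>0$, and for both $X=\mathcal M$ and $X=\partial\mathcal M$,*
$$d_H\big([L(X-v)]_r,\ [J-v]_r\big)=O\big(r\,\omega(r)\big)=o(r)\qquad(r\to0).$$

**Corollary.** *Suppose $D_n\ge C^{-1}e^{\chi n}$ and $|v_n|\ge C^{-1}e^{-\alpha n}$, with $\chi>0$ and $\alpha\ge0$. Put $\tau=\chi/(\chi+d\alpha)$. Then $\omega(r)=O(r^{\tau/d})$, so the error is $O(r^{1+\tau/d})$. Every Collet–Eckmann parameter satisfies these hypotheses for some $\chi,\alpha$.*

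*Proof.* We have $\min\{e^{-\chi n},re^{d\alpha n}\}\le (e^{-\chi n})^{1-\tau}(re^{d\alpha n})^\tau=r^\tau$. Hence $\sup\omega_n(r)=O(r^\tau)$ and $\sum\omega_n(r)=O(r^\tau\log(1/r))$. The last assertion follows from $D_{n+1}=dD_n|v_n|^{d-1}$ and $D_n\le(d2^{d-1})^n$. ∎

The case $\alpha=0$ gives Rivera-Letelier's exponent $1+1/d$, now also for multicorns. Collet–Eckmann parameters with subexponential recurrence have every exponent below $1+1/d$.

For real $v$ the two families have the same critical orbit. By [AM], the tricorn and the Mandelbrot set therefore both have error $O(r^{3/2-\varepsilon})$ at Lebesgue almost every non-hyperbolic parameter in $[-2,1/4]$. Theorem A also covers the quadratic Fibonacci parameter, which is summable [LM] but not Collet–Eckmann.

For the next result, in the holomorphic case, let $\Upsilon:\mathbb C\setminus K\to\mathbb C\setminus\mathcal M$ be the conformal map tangent to the identity at infinity.

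**Theorem B.** *Let $v$ be any Collet–Eckmann parameter of $z^d+c$, and let $\gamma$ be any external ray of $K$ landing at $v$. Then*
$$\Upsilon(z)\to v\quad\text{and}\quad\Upsilon'(z)\to1/T\qquad\text{as }z\to v\text{ along }\gamma .$$
*If $\gamma(z)$ is the arc of $\gamma$ from $z$ to $v$, then $\gamma(z)$ and its image have finite length, and*
$$\frac{\operatorname{length}\gamma(z)}{\operatorname{length}\Upsilon(\gamma(z))}\longrightarrow|T| .$$

This answers the question of [GŚ2] for all Collet–Eckmann parameters. I do not prove the length formula for all summable parameters.

Still in the holomorphic case, let $\mathcal Z_v(z_0)$ be the set of non-constant locally uniform limits of $w\mapsto f_v^{n_k}(z_k+\rho_kw)$, where $z_k\to z_0$ and $\rho_k\to0$ in $\mathbb C\setminus\{0\}$. Define $\mathcal P(v)$ in the same way from the functions $c\mapsto f_c^n(c)$ at the point $v$. Kawahira [K, §2] asked whether these sets intersect at any parameters other than the semi-hyperbolic ones.

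**Theorem C.** *For every $v\in\partial\mathcal M$ and every $z_1\in J_v$, we have $\mathcal Z_v(z_1)\cap\mathcal P(v)\neq\emptyset$.*

The centres of rescaling in Theorem C are allowed to move, so it does not give similarity centred at $v$.

### Method and credits

We continue, in the parameter, finite orbits that avoid a disc of radius about $r^{1/d}$ around the critical point. All such orbits that start near $v$ and are long enough move with nearly the same velocity.

Lemma 1 uses Przytycki's shrinking neighbourhoods. For holomorphic maps, Lemmas 1 and 2 and Step 1 of §6 are essentially in [R2]. Lemmas 3 and 5 and Proposition 6 are complex counterparts of interval estimates of Shen and of Gao and Shen (see [GaS]), which rest on the binding argument of Benedicks and Carleson. Section 3 adapts Levin's argument. The use of a homotopy to obtain the sign follows Tsujii and Levin–Shen–van Strien. All these statements are proved below.

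## 2. The unperturbed map

In §§2–6, $v$ is summable. Constants, including those implicit in $\lesssim$ and in the word "small", depend only on $f$ unless stated otherwise.

Recall that $K_c\subset\overline B(0,2)$ for $c\in\mathcal M$, and that $|f_c(z)|\ge2|z|$ when $|c|\le3\le|z|$.

Put $\Lambda(\rho)=1/\omega(\rho^d)$. Then $\Lambda(\rho)\to\infty$ as $\rho\to0$, and the definition of $\omega$ gives
$$\Lambda(\rho)\le\max\{D_{j+1}^{1/d},\ |v_j|/\rho\}\qquad(j\ge0).\tag{1}$$

An orbit $x_0,\dots,x_n$ is **$\rho$-free** if $|x_j|\ge\rho$ for $0\le j<n$. There is no condition on $x_n$.

"Univalent" means injective and holomorphic or antiholomorphic. For $\psi$ univalent on $B(y,s)$ we use Koebe's quarter theorem and the following two standard Koebe estimates:
$$|\psi(w)-\psi(y)|\le4|D\psi(y)|\,|w-y|\quad\text{if }|w-y|\le s/2,\tag{K1}$$
$$|\psi(w)-\psi(y)|\le 2s|D\psi(w)|/t\quad\text{if }|w-y|\le(1-t)s.\tag{K2}$$

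**Lemma 1.** *There are $\kappa_0,\rho_1\in(0,1)$ with the following properties. Let $x_0,\dots,x_n$ be a $\rho$-free $f$-orbit, and let $\psi$ be the branch of $f^{-n}$ taking $x_n$ to $x_0$.*

*(a) $\psi$ extends univalently to $B(x_n,\kappa_0\rho^d)$.*

*(b) If $\rho\le\rho_1$ and $|x_n|\le2\rho$, then $\psi$ extends univalently to $B(x_n,128\rho)$, and*
$$|Df^{n-j}(x_j)|\ge32\rho/|x_j|\qquad(0\le j<n).\tag{2}$$

*Proof.* By summability we can choose $t_k>0$ with $\sum_{k\ge0}t_k=1$ and $\eta_k:=t_k\min\{D_k,D_{k+1}\}\to\infty$. Given $s>0$, put $s_k=s(2-\sum_{i<k}t_i)\in(s,2s]$. Let $\psi_k$ be the branch of $f^{-k}$ taking $x_n$ to $x_{n-k}$.

Suppose $\psi$ does not extend to $B(x_n,s)$. Then for some $k<n$, $\psi_k$ extends to $B(x_n,s_k)$ but $\psi_{k+1}$ does not extend to $B(x_n,s_{k+1})$. So $\psi_k$ takes the critical value $v$ at a point of $B(x_n,s_{k+1})$, and that point is $v_k$. Since $1-s_{k+1}/s_k\ge t_k/2$, (K2) gives
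$$\rho^d\le|x_{n-k-1}|^d=|x_{n-k}-v|\le\frac{8s}{t_kD_k}=\frac{8s}{\eta_k}\min\{1,d|v_k|^{d-1}\}.$$
This proves (a), with $\kappa_0<\inf_k\eta_k/8$.

In (b) take $s=128\rho$. Then $|v_k|\le258\rho$, so the last inequality bounds $\eta_k$ by a constant. This leaves finitely many $k$. For these, $|v_k|\le258\rho$ is impossible when $\rho$ is small, because $v_k\neq0$.

Finally, $\psi_{n-j}$ omits the critical point $0$ for $j<n$, so the quarter theorem gives (2). ∎

**Lemma 2.** *(a) $K=J$.*

*(b) For each $\rho>0$ there are $C_\rho>0$ and $\lambda_\rho>1$ such that $|Df^n(x_0)|\ge\lambda_\rho^n/C_\rho$ for all $\rho$-free $f$-orbits.*

*(c) There is $\kappa_1\in(0,1]$, independent of $\rho$, such that $|Df^n(x_0)|\ge\kappa_1$ for all $\rho$-free $f$-orbits with $|x_n|\le2\rho$.*

*Proof.* We use the following fact.

(∗) If a disc $B$ meets $\mathbb C\setminus K$, and $\psi_i$ are branches of $f^{-n_i}$ on $B$ with $n_i\to\infty$, then $D\psi_i\to0$ locally uniformly.

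Indeed, the $\psi_i$ are uniformly bounded. Take a disc $B'\Subset B\setminus K$. A non-constant limit would give a point $x$ with $f^{n_i}(x)\in B'$ for infinitely many $i$. This is impossible, since such a point escapes.

(a) Since $D_n\to\infty$, Cauchy's estimates give $v\in J$. So all critical points of the polynomial $f^2$ lie in $J$. If $K$ has interior, Sullivan's theorem and the classification of periodic components give a Siegel disc of $f^2$. Let $\Omega$ be the union of its $f$-cycle. Every $x\in\Omega$ is recurrent, has orbit closure compact in $\Omega$, and has $|Df^n(x)|$ bounded.

If $0\notin\overline\Omega$, all orbits in $\Omega$ are $\rho$-free for a single $\rho$. Choose $x\in\Omega$ so that $B=B(x,\kappa_0\rho^d/2)$ meets $J$.

If $0\in\overline\Omega$, choose an orbit closure in $\Omega$ whose distance $\rho$ from $0$ is at most $\rho_1$. Let $x$ be a point of it with $|x|=\rho$, and put $B=B(x,2\rho)$. This disc contains $0\in J$.

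In both cases take $n_i\to\infty$ with $f^{n_i}(x)\to x$. By Lemma 1 the corresponding inverse branches are defined on $B$ for large $i$. Then (∗) gives $|Df^{n_i}(x)|\to\infty$, a contradiction.

(b) By (a), (∗) applies to every disc. With Lemma 1(a) and compactness, it gives $N$ such that $|Df^N(x_0)|\ge2$ for every $\rho$-free orbit of length $N$ in $\overline B(0,3)$. Each $\rho$-free step has derivative at least $d\rho^{d-1}$. After the orbit leaves $\overline B(0,3)$, each step has derivative at least $6$. This proves (b).

(c) Take $\kappa_1=\min\{1,1/C_{\rho_1}\}$ and use induction on $n$. We may assume $\rho=\min_{i<n}|x_i|=|x_j|$, with $j<n$. If $\rho\ge\rho_1$, use (b). Otherwise (2) gives $|Df^{n-j}(x_j)|\ge32$, and the induction hypothesis applies to $x_0,\dots,x_j$. ∎

Put $A_n=\sum_{j<n}D_j/|v_j|$. Then $A_0=0$ and $A_n\to\infty$.

**Lemma 3.** *For $n\ge1$, $A_n\lesssim\mu_n^{-1}\max_{j<n}D_j$.*

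*Proof.* Write $M=\max_{j<n}D_j$ and $\mu=\mu_n$, and let
$$\Sigma(\sigma)=16M+\sum_{j<n,\ |v_j|<\sigma}D_j .$$
Let $\sigma\le\rho_1$. Suppose $\sigma\le|v_j|<2\sigma$, and let $j'$ be the next visit to $B(0,2\sigma)$. Then $D_j\le D_{j'}/16$ by (2). At most one such $j<n$ has no next visit before time $n$. Hence $\Sigma(2\sigma)-\Sigma(\sigma)\le\Sigma(2\sigma)/16$.

Let $k_0\ge0$ be least with $2^{k_0}\mu>\rho_1$. Since $\Sigma(\mu)=16M$, we get $\Sigma(2^k\mu)\le16M(16/15)^k$ for $k\le k_0$. The terms of $A_n$ with $|v_j|<2^{k_0}\mu$ therefore sum to at most
$$\sum_{k<k_0}\frac{\Sigma(2^{k+1}\mu)}{2^k\mu}\lesssim \frac M\mu .$$

The other indices form maximal runs of consecutive integers, on which $|v_j|>\rho_1$. By Lemma 2(b), a run contributes $\lesssim D_{j'}$, where $j'$ is the index following it. Either $|v_{j'}|<2^{k_0}\mu$ and $j'<n$, or $j'=n$, and $D_n\lesssim M$. So the runs contribute in total $\lesssim\Sigma(2^{k_0}\mu)\lesssim2^{k_0}M\lesssim M/\mu$. ∎

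## 3. Transversality

**Proposition 4.** $\det L>0$.

*Proof.* For $0\le\lambda\le1$ put $L_\lambda=\sum_n\lambda^n(Df^n(v))^{-1}$. This is continuous in $\lambda$, and $L_0=I$. So it suffices to show that every $L_\lambda$ is invertible.

Suppose not. Choose $a_0\neq0$ with $\operatorname{Re}(a_0L_\lambda u)=0$ for all $u$. Define $a_n\in\mathbb C$ by
$$\operatorname{Re}(a_nu)=\lambda^n\operatorname{Re}\big(a_0\,(Df^n(v))^{-1}u\big)\quad\text{for all }u.$$
Then
$$\sum|a_n|<\infty,\qquad\sum a_n=0,\qquad a_{n+1}=\lambda\Big(\frac{a_n}{dv_n^{d-1}}\Big)^* .$$
The function $q(z)=\sum a_n/(z-v_n)$ is locally integrable, and holomorphic off $K$.

Define the push-forward
$$(f_*g)(w)=\sum_{f(z)=w}\Big(\frac{g(z)}{(dz^{d-1})^2}\Big)^* .$$
By change of variables, $\int_U|f_*g|\le\int_{f^{-1}U}|g|$. The identity $\sum_{\zeta^d=W}\zeta^2/(\zeta-x)=dxW/(W-x^d)$ gives, for $x\ne0$,
$$f_*\Big(\frac a{z-x}\Big)=\Big(\frac a{dx^{d-1}}\Big)^*\Big(\frac1{w-f(x)}-\frac1{w-v}\Big).$$
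Summing over $n$,
$$\lambda f_*q=q-\frac{\sum_{n\ge0} a_n}{w-v}=q .$$

Take $U=B(0,4)$, so that $f^{-1}U\subset B(0,3)$. Then $\int_{B(0,4)}|q|\le\int_{B(0,3)}|q|$. Thus $q=0$ on $3<|z|<4$, and so $\sum_n a_nv_n^k=0$ for every $k\ge0$.

The compact set $K$ has connected complement and, by Lemma 2(a), empty interior. By Lavrentiev's theorem, polynomials are dense in $C(K)$. Hence the measure $\sum a_n\delta_{v_n}$ is zero. But $v_n\ne v$ for $n\ge1$, since $v_{n-1}\neq0$. So $a_0=0$, a contradiction. ∎

## 4. Perturbed orbits

Put $\theta=1/(8dS)$. Let $m=m(\rho)$ be the largest integer with $\rho^dA_m\le\theta$. Choose $p=p(\rho)\le m$ with $D_p=\max_{j\le m}D_j$.

**Lemma 5 (binding).** *Let $\rho$ be small, $|c-v|\le\rho^d$, $|y_0-v|\le\rho^d$, and $y_j=f_c^j(y_0)$. Then:*

*(a) For $j\le m$,*
$$|Df_c^j(y_0)|\ge D_j/2,\qquad\big\|(Df_c^j(y_0))^{-1}-(Df^j(v))^{-1}\big\|\lesssim\rho^dA_j/D_j .$$

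*(b) For $j<m$, $|y_j|>2\rho$.*

*(c) $D_p\gtrsim\Lambda(\rho)\rho^{1-d}$.*

*Proof.* (a) Let $\Delta_j=|y_j-v_j|$. Then
$$\frac{\Delta_{j+1}}{D_{j+1}}\le\Big(1+\frac{\Delta_j}{|v_j|}\Big)^{d-1}\frac{\Delta_j}{D_j}+\frac{\rho^d}{D_{j+1}}.$$
We claim that $\Delta_j\le2S\rho^dD_j$ for $j\le m$. This holds for $j=0$. If it holds up to $j<m$, then
$$\sum_{i\le j}\Delta_i/|v_i|\le2S\rho^dA_{j+1}\le1/(4d).$$
The recursion then gives $\Delta_{j+1}/D_{j+1}\le e^{1/4}S\rho^d$, which proves the claim.

The map $Df_c^j(y_0)$ equals $Df^j(v)$ multiplied by the numbers $(y_i/v_i)^{d-1}$, $i<j$, or their conjugates. So $Df_c^j(y_0)=e^{\xi}Df^j(v)$ with $|\xi|\le4dS\rho^dA_j\le1/2$. This gives (a).

(b) For $j<m$ we have $\rho^dD_j/|v_j|\le\theta$. Hence $D_{j+1}\le(|v_j|/\rho)^d$, and (1) gives $|v_j|\ge\rho\Lambda(\rho)$. Therefore $|y_j|\ge|v_j|/2>2\rho$.

(c) Choose $i\le m$ with $|v_i|=\mu_{m+1}$, and put $Y=\rho^{d-1}D_p$. By Lemma 3,
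$$\theta<\rho^dA_{m+1}\lesssim\rho^dD_p/|v_i| ,$$
so $|v_i|/\rho\lesssim Y$. Also $D_{i+1}\le dD_p|v_i|^{d-1}\lesssim Y^d$. By (1), $\Lambda(\rho)\lesssim Y$. ∎

**Proposition 6.** *If $\rho$ is small and $|c-v|\le\rho^d$, then every $\rho$-free $f_c$-orbit satisfies*
$$\sum_{j=1}^n|Df_c^j(x_0)|^{-1}\lesssim\rho^{1-d}.$$

*Proof.* We first fix a small $\rho_0$, and then take $\rho$ small in terms of $\rho_0$.

*Bound stretches.* Suppose $\rho\le|x_i|<\rho_0$, and put $\sigma=2|x_i|$. Both $c$ and $x_{i+1}$ lie within $\sigma^d$ of $v$. Apply Lemma 5 at scale $\sigma$, with $p=p(\sigma)$. It gives $|Df_c^{j+1}(x_i)|\ge|x_i|^{d-1}D_j$ for $j\le p$. Hence
$$\sum_{j=1}^{p+1}|Df_c^j(x_i)|^{-1}\le S\rho^{1-d},\qquad|Df_c^{p+1}(x_i)|\gtrsim\Lambda(2\rho_0).$$
Fix $\rho_0$ so that the last derivative is always at least $4/\kappa_1$. Call these $p+1$ steps a bound stretch.

*Free stretches.* By Lemma 2(b), choose $N$ so that $\rho_0$-free $f$-orbits of length $N$ have derivative at least $3$. By compactness and Lemma 2(c), the following hold for $\rho_0$-free $f_c$-orbits when $c$ is close to $v$:

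- those of length $N$ have derivative at least $2$;
- those of length less than $N$ that end in $B(0,\rho_0)$ have derivative at least $\kappa_1/2$.

Compactness applies because orbits starting outside $\overline B(0,3)$ satisfy these bounds trivially. Cutting into pieces of length $N$, we see that every $\rho_0$-free $f_c$-orbit has $\sum_j|Df_c^j|^{-1}\le C(\rho_0)$. If it ends in $B(0,\rho_0)$, its derivative is at least $\kappa_1/2$.

*Conclusion.* Cut the given orbit into blocks. Each block is a possibly empty $\rho_0$-free stretch, up to the first entry into $B(0,\rho_0)$, followed by a bound stretch. The last block may be incomplete. Within a block, the reciprocal derivatives measured from its start sum to at most $C(\rho_0)+2S\rho^{1-d}/\kappa_1$. Every complete block has derivative at least $2$. Summing a geometric series finishes the proof. ∎

Apply Proposition 6 to $v_j,\dots,v_n$, with $c=v$ and $\rho$ a fixed small multiple of $\mu_n$. This gives $D_j/D_n\lesssim\mu_n^{1-d}$ for $j<n$. Lemma 3 then gives $A_n/D_n\lesssim\mu_n^{-d}$. Consequently
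$$\sum_{n\ge1}\frac{\min\{1,rA_n\}}{D_n}\lesssim\omega(r).\tag{3}$$

**Lemma 7.** *Let $\rho$ be small and $|c-v|\le\rho^d$. Let $x_0,\dots,x_n$ be a $\rho$-free $f_c$-orbit with $|x_0-v|\le\rho^d$ and $n\ge m(\rho)$. Then*
$$\Big\|\sum_{k=0}^n(Df_c^k(x_0))^{-1}-L\Big\|+|Df_c^n(x_0)|^{-1}\lesssim\omega(\rho^d).$$

*Proof.* For $k\le m$, compare the two sums term by term, using Lemma 5(a) and (3). For $k>m$ we have $\rho^dA_k>\theta$, so (3) also bounds $\sum_{k>m}1/D_k$. Finally, Lemma 5 and Proposition 6, applied to $x_p,\dots,x_n$, give
$$\sum_{k=p}^n|Df_c^k(x_0)|^{-1}\lesssim\rho^{1-d}/D_p\lesssim\omega(\rho^d).$$
Since $p\le m\le n$, this bounds the remaining terms. ∎

**Lemma 8 (continuation).** *There is $\epsilon\in(0,1/2)$ such that the following holds for small $\rho$. Let $Q=\overline B(v,\epsilon\rho^d)$ and $c_1\in Q$. Let $x_0,\dots,x_n$ be a $2\rho$-free $f_{c_1}$-orbit. Let $E:Q\to\mathbb C$ be smooth, with $E(c_1)=x_n$ and $\|DE\|\le1$.*

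*(a) There is a unique continuous family of $\rho$-free $f_c$-orbits $x_0(c),\dots,x_n(c)$, $c\in Q$, with $x_j(c_1)=x_j$ and $x_n(c)=E(c)$. It is smooth, and $\|Dx_j\|\lesssim\rho^{1-d}$.*

*(b) Suppose also that $|x_0-v|\le\rho^d/2$ and $n\ge m(\rho)$. Then $F(c)=c-x_0(c)$ satisfies $\|DF-L\|\lesssim\omega(\rho^d)$ on $Q$. In particular,*
$$F(c)=0\ \Longrightarrow\ |x_0(v)-v-L(c-v)|\lesssim\omega(\rho^d)\,|c-v|.\tag{4}$$

*(c) Suppose further that $c_1=v$ and $|x_0-v|\le\epsilon^2\rho^d$. Then $F$ has a zero $c\in Q$ with $|c-v|\lesssim|x_0-v|$.*

*Proof.* (a) Construct $x_j(c)$ by downward induction on $j$, from $(x_j(c)^*)^d=x_{j+1}(c)-c$. Wherever the continuation exists, differentiation gives
$$Dx_j=\big(Df_c^{n-j}(x_j(c))\big)^{-1}DE-\sum_{k=1}^{n-j}\big(Df_c^k(x_j(c))\big)^{-1}.\tag{5}$$
Move along a segment in $Q$ starting at $c_1$. As long as $|x_j(c)|\ge\rho$, Proposition 6 gives $\|Dx_j\|\le C\rho^{1-d}$. So $x_j$ moves by at most $2C\epsilon\rho$, which is less than $\rho$ if $\epsilon$ is small. Hence $|x_j(c)|>\rho$ along the whole segment. In particular $x_{j+1}(c)-c$ has no zero in $Q$, and $x_j(c)$ is given by a smooth branch of its $d$-th root.

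(b) As long as $|x_0(c)-v|\le\rho^d$, (5) and Lemma 7 give the estimate for $DF$, and hence $\|Dx_0\|\le\|L\|+2$. If $2\epsilon(\|L\|+2)<1/2$, the condition $|x_0(c)-v|\le\rho^d$ therefore persists on $Q$. Integrating $DF$ from $v$ to $c$ gives (4).

(c) By Proposition 4, $L$ is invertible. Take $\epsilon\le1/(2\|L^{-1}\|)$. For small $\rho$, the map $c\mapsto c-L^{-1}F(c)$ is $\frac12$-Lipschitz on $Q$. It moves $v$ by at most $\|L^{-1}\|\,|x_0-v|\le\epsilon\rho^d/2$. So it maps $Q$ into itself, and it has a fixed point within $2\|L^{-1}\|\,|x_0-v|$ of $v$. ∎

**Lemma 9 (first entry).** *Let $\rho$ be small. Let $x_0,\dots,x_n$ be a $\rho$-free $f$-orbit with $|x_0-v|\le\rho^d$ and $|x_n|\le2\rho$. Let $\psi$ be the branch in Lemma 1(b). For every $|w|\le2\rho$,*
$$|\psi(w)-x_0|\lesssim\rho^d\omega(\rho^d),$$
*and the orbit of length $n$ from $\psi(w)$ to $w$ is $\rho/2$-free.*

*Proof.* By Lemma 5(b), $n\ge m\ge p$. Lemmas 2(c) and 5 then give
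$$|Df^n(x_0)|\ge\kappa_1D_p/2\gtrsim\Lambda(\rho)\rho^{1-d}.$$
By (K1), $|f^j(\psi(w))-x_j|\le16\rho/|Df^{n-j}(x_j)|$. For $j=0$ this gives the first claim. For every $j<n$ the right side is at most $|x_j|/2$ by (2), which gives the second. ∎

## 5. Proof of Theorem A

Proposition 4 gives $\det L>0$. Let $r$ be small, and define $\rho$ by $\epsilon^2\rho^d=3r$. Then $\rho^d\omega(\rho^d)\lesssim r\omega(r)$, and the same holds with $4\rho$ in place of $\rho$. In this section Lemma 8 is always used with constant $E$.

**Claim 1.** *If $c\in\mathcal M$ and $|c-v|\le r$, then $\operatorname{dist}(v+L(c-v),J)\lesssim r\omega(r)$.*

Let $y_j=f_c^j(c)$. Suppose $n\ge m(\rho)$ and $y_0,\dots,y_n$ is $2\rho$-free. Continue this orbit from $c_1=c$ to the parameter $v$. Here $F(c)=0$, so (4) gives a point $\zeta_n$ with
$$f^n(\zeta_n)=y_n,\qquad|\zeta_n-v-L(c-v)|\lesssim r\omega(r).$$

If $|y_j|\ge2\rho$ for all $j$, this applies to all large $n$. Since $|y_n|\le2$, the first $n$ iterates of $\zeta_n$ lie in $\overline B(0,3)$. Any accumulation point of $(\zeta_n)$ therefore lies in $K=J$, and the claim follows.

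Otherwise let $n$ be the first time with $|y_n|<2\rho$. By Lemma 5(b), $n\ge m(\rho)$. The $f$-orbit from $\zeta_n$ to $y_n$ is $\rho$-free and starts within $\rho^d$ of $v$. By Lemma 9, the point $\psi(0)\in J$ lies within $O(r\omega(r))$ of $\zeta_n$. This proves Claim 1.

**Claim 2.** *If $z\in J$ and $|z-v|\le r$, then $\operatorname{dist}(v+L^{-1}(z-v),\partial\mathcal M)\lesssim r\omega(r)$.*

Iterated preimages of $0$ are dense in $J$. So it suffices to treat such a preimage $z$ with $|z-v|\le2r$.

Let $G$ be the Green function of $K$. It is continuous and subharmonic, and $G\circ f=dG$. Its maximum on $\overline B(0,2\rho)$ is positive, and is attained at a point $w$ with $|w|=2\rho$. Since $G$ increases strictly along the orbit of $w$, this orbit escapes to infinity without entering $B(0,2\rho)$.

Let $n$ be the first time with $|f^n(z)|<4\rho$. Apply Lemma 9 at scale $4\rho$, and put $z'=\psi(0)$ and $z''=\psi(w)$. Both points lie within $O(r\omega(r))$ of $z$, and so within $3r=\epsilon^2\rho^d$ of $v$. Moreover:

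- The point $z'$ starts a $2\rho$-free orbit ending at $0$. Its length is at least $m(\rho)$, by Lemma 5(b).
- The whole orbit of $z''$ is $2\rho$-free and escapes. Truncate it at a time at least $m(\rho)$ when its modulus exceeds $3$.

Apply Lemma 8(c) to these two orbits. By (4), we obtain parameters $c'$ and $c''$ within $O(r\omega(r))$ of $v+L^{-1}(z-v)$. The $f_{c'}$-orbit of $c'$ hits $0$, so it is periodic and $c'\in\mathcal M$. The $f_{c''}$-orbit of $c''$ leaves $\overline B(0,3)$, so $c''\notin\mathcal M$. The segment $[c',c'']$ therefore meets $\partial\mathcal M$. This proves Claim 2.

Since $\partial\mathcal M\subset X\subset\mathcal M$ and $L$ is invertible, the two claims show the following. Every point of either $L(X-v)$ or $J-v$ in $\overline B(0,r)$ lies within $O(r\omega(r))$ of a point of the other set. If that second point is outside $\overline B(0,r)$, the first is within the same distance of $\partial B(0,r)$. Theorem A follows. ∎

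## 6. Proof of Theorem B

Now $f(z)=z^d+v$ is Collet–Eckmann. Let $G_c$ and $\phi_c$ be the Green function and the Böttcher map of $f_c$, and put $G=G_v$. We use two known results.

- **Douady–Hubbard [DH].** The map $\phi_c$ is defined on $\{G_c>G_c(0)\}$, and $\Phi(c)=\phi_c(c)$ maps $\mathbb C\setminus\mathcal M$ conformally onto $\{|\zeta|>1\}$. Thus $\Upsilon=\Phi^{-1}\circ\phi_v$.
- **Graczyk–Smirnov [GSm].** The basin of infinity of a Collet–Eckmann polynomial is a Hölder domain. That is, for some $a>0$, $|(\phi_v^{-1})'(\zeta)|\lesssim(|\zeta|-1)^{a-1}$ for $1<|\zeta|<3$.

For $x\notin J$, let $\gamma(x)$ be the closed arc of the external ray from $x$ to its landing point. Put $\ell(x)=\operatorname{diam}\gamma(x)$. Then $f(\gamma(x))=\gamma(f(x))$, and
$$\ell(x)\le\operatorname{length}\gamma(x)\lesssim G(x)^a\qquad(G(x)\le1).\tag{6}$$

The main task is to show that the forward images of the ray $\gamma$ stay far enough from $0$ for Lemma 8 to apply.

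**Step 1.** *There is $b>0$ such that the following holds for small $\sigma$. If $W\ni v$ is connected and $f^n(W)\subset B(0,\sigma)$ for some $n\ge0$, then $W\subset B(v,\sigma^{d(1+b)})$.*

We use induction on $n$, under the weaker assumptions $|v_n|<\sigma$ and $f^n(W)\subset B(0,2\sigma)$. Let $j<n$ be the last time with $|v_j|<\sigma$, and put $j=-1$ if there is none. Lemma 9 applies to $v_{j+1},\dots,v_n$. It shows that the connected set $f^{j+1}(W)$ lies within $C\sigma^d\omega(\sigma^d)$ of $v_{j+1}$.

If $j=-1$ we are done, because $\omega$ is bounded by a power (see the Corollary). Otherwise $f^{j+1}(W)\subset B(v,2\sigma^d)$. Then $f^j(W)\subset B(0,2\sigma)$, and the induction hypothesis applies.

**Step 2.** *There are $G_0\in(0,1/e)$ and $C$ such that*
$$\ell(x)\le C\,\big(\log(1/G(x))\big)^C\,|x|\qquad(0<G(x)\le G_0).\tag{7}$$

Fix a small $\sigma_*>0$. By (6), choose $G_0$ so that $\ell\le\kappa_0\sigma_*^d/2$ on $\{0<G\le G_0\}$. Write $x_j=f^j(x)$, and choose $N\ge0$ with $G_0/d<G(x_N)\le G_0$.

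The point $x_N$ is at a definite distance from $J$, and $J$ contains $0$ and its orbit. So the quarter theorem gives
$$|x_j|\gtrsim|Df^{N-j}(x_j)|^{-1}\qquad(0\le j\le N).\tag{8}$$

Define times $N=i_0>i_1>\dots>i_k\ge0$ and discs $B_l=B(x_{i_l},2\ell(x_{i_l}))$ as follows.

- $i_1$ is the last $j<N$ with $|x_j|<\sigma_*$.
- For $l\ge1$, $i_{l+1}$ is the last $j<i_l$ such that the component of $f^{-(i_l-j)}(B_l)$ containing $x_j$ also contains $0$.

Stop when the required $j\ge0$ does not exist, and put $i_{k+1}=-1$. For every $l\le k$, the disc $B_l$ pulls back univalently along the orbit to time $i_{l+1}+1$. For $l=0$ this is Lemma 1(a), and for $l\ge1$ it holds by definition.

Put $q_j=\ell(x_j)/|Df^j(x)|$. By (K1), $q_{i_{l+1}+1}\le8q_{i_l}$.

We also have $q_j\le8d\,q_{j+1}$ for every $j$. To see this, take a point $y$ of maximal modulus on $\gamma(x_j)$. By connectedness there is $y'\in\gamma(x_j)$ with $|y-y'|=\ell(x_j)/(4d)\le|y|/(2d)$. Then
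$$\ell(x_{j+1})\ge|y^d-y'^d|\ge\tfrac12d|y|^{d-1}|y-y'|\ge\tfrac18|x_j|^{d-1}\ell(x_j).$$

Combining these two inequalities with (8) gives
$$\ell(x)=q_0\le(64d)^{k+1}q_N\lesssim(64d)^k|x| .$$

It remains to bound $k$, and we may assume $k\ge1$. Let $\sigma_l$ be the maximal modulus on $\gamma(x_{i_l})$. Then $\sigma_1\le2\sigma_*$ and $B_l\subset B(0,5\sigma_l)$. For $1\le l<k$, the component defining $i_{l+1}$ contains both $0$ and $\gamma(x_{i_{l+1}})$. Applying Step 1 to its image under $f$ gives
$$\sigma_{l+1}\le(5\sigma_l)^{1+b}\le\sigma_l^{1+b/2},$$
provided $\sigma_*$ was chosen small enough. On the other hand, (8) gives $\sigma_k\ge|x_{i_k}|\gtrsim C^{-N}$. Hence $(1+b/2)^k\lesssim N+1\lesssim\log(1/G(x))$. This proves (7).

**Step 3.** *Fix $\beta\in(\frac1{1+b},1)$. Let $z\in\gamma$ be close to $v$, put $\ell=\ell(z)$, and define $\rho$ by $\rho^d=\ell^\beta$. Let $\gamma^+$ be the part of $\gamma$ from $z$ to infinity. Then the forward orbits of all points of $\gamma^+$ avoid $B(0,3\rho)$.*

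By (6), $\log(1/G(z))\lesssim\log(1/\ell)$. Let $x=f^j(z)$ with $j\ge0$. If $G(x)>G_0$, then $|x|\gtrsim1$. Otherwise (7) gives
$$f^j(\gamma(z))=\gamma(x)\subset B(0,\sigma),\qquad\sigma=C(\log(1/\ell))^C|x| .$$
Since $v\in\gamma(z)$, Step 1 gives $\ell\lesssim\sigma^{d(1+b)}$. (This is trivial if $\sigma$ is not small.) Thus
$$|x|^d\gtrsim\ell^{1/(1+b)}(\log(1/\ell))^{-Cd}.$$
So there is $\ell_0>0$ such that $|x|\ge3\ell^{\beta/d}$ whenever $\ell\le\ell_0$.

Now let $w\in\gamma^+$, so that $\ell(w)\ge\ell$. If $\ell(w)\le\ell_0$, apply the bound just proved to $w$. If $\ell(w)>\ell_0$, then $G(w)\gtrsim1$ by (6), and the orbit of $w$ stays a definite distance from $0$. This proves Step 3.

**Step 4: identifying $\Upsilon(z)$.** Fix a large $G_1$. For $c$ near $v$, the map $H_c=\phi_c^{-1}\circ\phi_v$ is defined near $\{G\ge G_1\}$ and is holomorphic in both variables. It satisfies $H_v=\mathrm{id}$ and $H_c\circ f=f_c\circ H_c$. Since $\phi_c(x)=x+O(|x|^{1-d})$ uniformly for bounded $c$, Cauchy's estimate lets us assume $|\partial_cH_c|\le1$.

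For $w\in\gamma^+$ choose $n$ with $G(f^n(w))>G_1$. By Step 3, Lemma 8 applies to $w,\dots,f^n(w)$, with $c_1=v$ and $E(c)=H_c(f^n(w))$. Denote the initial point of the continued orbit by $h_c(w)$. By uniqueness, it does not depend on $n$. The same construction works for $w$ in a neighbourhood of $\gamma^+$. The result is holomorphic in $(c,w)$, and
$$f_c^n(h_c(w))=H_c(f^n(w)),\qquad G_c(h_c(w))=G(w).\tag{9}$$

We have $|z-v|\le\ell=o(\rho^d)$. Taking $n\ge m(\rho)$, Lemma 8(b) and (c) give a parameter $c$ with
$$h_c(z)=c,\qquad|c-v|\lesssim\ell,\qquad1-\partial_ch_c(z)=T+O(\omega(\rho^d)).\tag{10}$$

By (9), $G_c(0)=G(z)/d$. So $h_c(\gamma^+)$ lies in the domain of $\phi_c$. Again by (9), the continuous function $\phi_c(h_c(w))/\phi_v(w)$ on $\gamma^+$ takes values in the $d^n$-th roots of unity. It equals $1$ near infinity, and hence everywhere. At $w=z$ this says $\Phi(c)=\phi_v(z)$. Thus $c=\Upsilon(z)$, and in particular $\Upsilon(z)\to v$.

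**Step 5: the derivative.** The argument of Step 4, with the same $\rho$, applies to all points $w\in\gamma^+$ near $z$. So $h_{\Upsilon(w)}(w)=\Upsilon(w)$ on an arc ending at $z$. Differentiating,
$$\Upsilon'(z)=\frac{\partial_wh_c(z)}{1-\partial_ch_c(z)},\qquad c=\Upsilon(z).$$
By (10), the denominator tends to $T$.

For the numerator, take the least $n$ with $G(f^n(z))>G_1$. Then $n\lesssim\log(1/\ell)$. Write $z_j=f^j(z)$, and let $z_j(c)$ be its continuation. By (9),
$$\partial_wh_c(z)=H_c'(z_n)\prod_{j<n}\Big(\frac{z_j}{z_j(c)}\Big)^{d-1}.$$
The point $z_n$ stays in a fixed compact set, so $H_c'(z_n)\to1$. Lemma 8(a) gives $|z_j(c)/z_j-1|\lesssim\rho^{-d}\ell=\ell^{1-\beta}$. So the product is $1+O(\ell^{1-\beta}\log(1/\ell))$.

Hence $\Upsilon'(z)\to1/T$. The arc $\gamma(z)$ has finite length by (6). Integrating $|\Upsilon'|$ over it gives the length formula. ∎

## 7. Proof of Theorem C

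Let $\mathcal X$ be either $\mathcal P(v)$ or $\mathcal Z_v(z_1)$. The defining family is not normal at the point in question, so $\mathcal X$ is non-empty by Zalcman's lemma. Its elements are entire functions.

Directly from the definition, $\mathcal X$ is invariant under post-composition with $f=f_v$ and pre-composition with invertible affine maps. This was observed by Steinmetz; see [K, §2]. By a diagonal argument, $\mathcal X$ also contains every non-constant locally uniform limit of its elements.

Fix $g\in\mathcal X$. By Picard's theorem, all but countably many $z_0\in\mathbb C$ have the form $z_0=g(w_0)$ with $g'(w_0)\neq0$. We claim that $\mathcal Z_v(z_0)\subset\mathcal X$ for every such $z_0$.

Let $\varphi(w)=\lim f^{n_k}(\zeta_k+\rho_kw)$ be an element of $\mathcal Z_v(z_0)$, where $\zeta_k\to z_0$. Choose $w_k\to w_0$ with $g(w_k)=\zeta_k$. Then, locally uniformly in $w$,
$$g\big(w_k+\rho_kw/g'(w_k)\big)=\zeta_k+\rho_k(w+o(1)).$$
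So the functions $f^{n_k}\circ g\,(w_k+\rho_kw/g'(w_k))$, which belong to $\mathcal X$, converge to $\varphi$. This proves the claim.

Since $J_v$ is uncountable, some $z_0\in J_v$ works for both choices of $\mathcal X$. Then
$$\emptyset\ne\mathcal Z_v(z_0)\subset\mathcal Z_v(z_1)\cap\mathcal P(v).\qquad∎$$

## References

[AM] A. Avila, C. G. Moreira, *Statistical properties of unimodal maps: the quadratic family*, Ann. of Math. 161 (2005).

[DH] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.

[GaS] B. Gao, W. Shen, *Summability implies Collet–Eckmann almost surely*, arXiv:1111.3720.

[GSm] J. Graczyk, S. Smirnov, *Collet, Eckmann and Hölder*, Invent. Math. 133 (1998).

[GŚ1] J. Graczyk, G. Świątek, *Fine structure of connectedness loci*, Math. Ann. 369 (2017).

[GŚ2] J. Graczyk, G. Świątek, *Analytic structures and harmonic measure at bifurcation locus*, arXiv:1904.09434.

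[JX] Z. Ji, J. Xie, *DAO for curves*, arXiv:2302.02583.

[K] T. Kawahira, *Zalcman functions and similarity between the Mandelbrot set, Julia sets, and the tricorn*, arXiv:1907.13488.

[L1] G. Levin, *On an analytic approach to the Fatou conjecture*, Fund. Math. 171 (2002).

[L2] G. Levin, *Perturbations of weakly expanding critical orbits*, arXiv:1111.6270.

[LM] M. Lyubich, J. Milnor, *The Fibonacci unimodal map*, J. Amer. Math. Soc. 6 (1993).

[R0] J. Rivera-Letelier, *Rational maps with decay of geometry: rigidity, Thurston's algorithm and local connectivity*, Stony Brook IMS Preprint 2000/9.

[R1] J. Rivera-Letelier, *On the continuity of Hausdorff dimension of Julia sets and similarity between the Mandelbrot set and Julia sets*, Fund. Math. 170 (2001).

[R2] J. Rivera-Letelier, *A connecting lemma for rational maps satisfying a no-growth condition*, Ergodic Theory Dynam. Systems 27 (2007).

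[T] Tan Lei, *Similarity between the Mandelbrot set and Julia sets*, Comm. Math. Phys. 134 (1990).
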